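\documentclass[11pt, reqno]{amsart}
\usepackage{geometry,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gv}{\mathfrak{v}}
\newcommand{\n}{\nabla}
\newcommand{\ps}{\mathrm{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\AdS}{\mathrm{AdS}}
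\newcommand{\CW}{\mathrm{CW}}
\newcommand{\wh}{\widehat}

\title[Shearfree congruences in all null directions]{Lorentzian manifolds with shearfree congruences\\ in all null directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Lorentzian manifolds of dimension $n\geq 4$ in which every light ray lies, locally, in a shearfree congruence. This solves the local form of a problem of Alekseevsky, Ganji, Schmalz and Spiro on the Copernican Principle of visual connectedness. Such a manifold is either conformally flat or locally conformal to a product of a Euclidean space, odd dimensional round spheres, compact simple Lie groups and one Lorentzian factor. The latter is a time line, an odd dimensional anti-de Sitter space or an oscillator group. No field equation and no symmetry is assumed. It is enough that the shearfree directions be Zariski dense in the celestial spheres and, for a real analytic metric, that this happen at a single point. We also settle the global form of the problem for simply connected manifolds, apart from the conformally flat ones of odd dimension.
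\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the Lorentzian manifolds $(M,g)$ of dimension $n\geq 4$ that admit a local shearfree congruence through every null direction. Besides the conformally flat manifolds, they are the manifolds locally conformal to a symmetric space from an explicit list. We also prove that in every other connected real analytic space-time the shearfree directions at each point are confined to a proper algebraic subset of the celestial sphere.

\smallskip
A shearfree congruence is a foliation by null geodesics along which infinitesimal images are transported without distortion. In dimension four, the rays of a null electromagnetic field form such a congruence, and in the real analytic setting the converse holds by the Robinson Theorem \cite{Ro}. Since light reaches an observer from all directions, and no observer should be privileged, Alekseevsky, Ganji, Schmalz and Spiro proposed in \cite[\S 1]{AGSS} the following requirement on a cosmological model.

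\begin{itemize}[leftmargin=10pt]
\item[] {\bf Copernican Principle of visual connectedness.} {\it Every point on the null cone of a point $x$ can be reached from $x$ along a geodesic of some shearfree congruence.}
\end{itemize}

\noindent They asked for a characterisation, and if possible a classification, of the Lorentzian manifolds that obey this principle or a local version of it.

For $n=4$ the answer follows from classical facts. By the Sachs equations \cite{Sa}, a shearfree direction is a principal null direction of the Weyl tensor $W$. There are at most four of these where $W\neq 0$, so the principle forces conformal flatness. For $n\geq 5$ this argument fails, because a twisting shearfree congruence need not be aligned with $W$ (see \cite{OPP} and \cite[\S 3.3]{TC}). The work on higher dimensional shearfree congruences has concentrated on the geometry of one congruence \cite{RT, FLT} and on the Einstein metrics compatible with it \cite{PO, AGSS, TC, GGSS}. We know of no earlier result on the above problem for $n\geq 5$.

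\smallskip
It turns out that in higher dimensions there are many further solutions. We call {\it Copernican model} a product
\begin{equation}\label{model}
L\times \bR^m\times S^{2s_1+1}\times\dots\times S^{2s_a+1}\times G_1\times\dots\times G_b\ ,\qquad m,a,b\geq 0\ .
\end{equation}
Here the spheres are round, of arbitrary radii and with $s_i\geq 1$, and the $G_j$ are simply connected compact simple Lie groups with bi-invariant Riemannian metrics. The factor $L$ is the time line $(\bR,-dt^2)$, a simply connected anti-de Sitter space $\AdS_{2s+1}$, $s\geq1$, or an oscillator group with a bi-invariant Lorentzian metric. Our main result (Theorem \ref{main}) is the following.

\begin{itemize}[leftmargin=10pt]
\item[] {\it A connected Lorentzian manifold of dimension $n\geq 4$ satisfies the Copernican Principle locally if and only if it is conformally flat or locally conformal to a Copernican model. In this case every null vector extends locally to a null conformal Killing field.}
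\end{itemize}

\noindent The proof needs much less than the principle. It is enough that the shearfree directions be Zariski dense, for instance of positive measure, at a dense set of points. If $g$ is real analytic, {\it it is enough that this happen at one point}. So the sky of a single observer already determines the local conformal geometry of the whole manifold up to the list above. This is the counterpart, in all dimensions, of the four dimensional bound on the number of shearfree directions.

The global principle implies the local one. We prove the converse for all simply connected manifolds except the conformally flat ones of odd dimension, for which it can fail (Theorem \ref{global}). We do not classify the global solutions in that exceptional class, nor the quotients that inherit the global principle.

\smallskip
The closest earlier result is Riemannian. Berestovskii and Nikonorov \cite{BN}, building on Wolf \cite{Wo}, proved that the simply connected Clifford--Wolf homogeneous manifolds are precisely the products of the Riemannian factors in \eqref{model}. In such a manifold every tangent vector extends to a Killing field of constant length. From their work we take the general plan, which is to prove local symmetry first and then to examine the symmetric spaces. Their first step rests on the known fact that a metric is locally symmetric if its Jacobi operators are parallel along all geodesics (cf.\ \cite{VW}). In our setting no Killing field is given, no metric in the conformal class is preferred and only null geodesics are available. We therefore have to construct the right metric from the Weyl tensor, and to replace the missing geodesics by information on the multiplicities of eigenvalues.

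\smallskip
In \S\ref{sec2} we fix the terminology and show that the models satisfy the principle. In \S\ref{sec3} we turn the existence of many shearfree congruences into three curvature identities. In \S\ref{sec4} we prove that these identities produce a locally symmetric metric in the conformal class. In \S\ref{sec5} we show that a symmetric space with one generic shearfree direction is a model. The classification theorems and some examples are in \S\ref{sec6}.

\medskip
\noindent{\it Notation.} Manifolds and tensor fields are smooth, and $g$ has signature $(-,+,\dots,+)$. We set $X^\flat=g(X,\cdot)$, denote by $\vee$ the symmetric product and put $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. The curvature is $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$, and $R(X,Y,Z,T)=g(R(X,Y)Z,T)$. The Weyl tensor $W$ and the Schouten tensor $P$ are given by
\begin{equation}\label{decomp}
R(X,Y)=W(X,Y)+PX\wedge Y+X\wedge PY\ .
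\end{equation}
The Jacobi operator of a vector $X$ is $R_XY=R(Y,X)X$. Tensors are extended complex multilinearly when needed.

\section{Shearfree vectors and Copernican models}\label{sec2}

\subsection{First definitions}
A nowhere vanishing null vector field $\ps$ on an open subset of $M$ is {\it shearfree} if
$$\cL_\ps g=\lambda g+\ps^\flat\vee\zeta$$
for some function $\lambda$ and some $1$-form $\zeta$. This condition is not affected by rescalings of $\ps$ or $g$. The integral curves of $\ps$ are null geodesics and form a {\it shearfree congruence}. Locally $\ps$ can be rescaled so as to be {\it standard}, i.e.\ $\n_\ps\ps=0$ (see \cite[\S 2]{AGSS}). We denote by $\cN_x$ the cone of non-zero null vectors at $x$ and by $\cN$ the bundle of these cones.

\begin{definition}\hfill
\begin{itemize}[leftmargin=25pt]
\item[(i)] A null vector is {\it shearfree} if it is a value of a locally defined shearfree vector field. The shearfree vectors at $x$ form a cone $\cD_x\subset\cN_x$.
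\item[(ii)] A point $x$ is {\it Copernican} if $\cD_x$ is Zariski dense in $\cN_x$, that is, if every polynomial on $T_xM$ which vanishes on $\cD_x$ vanishes on $\cN_x$.
\item[(iii)] $M$ satisfies the {\it global Copernican Principle} if any two points joined by a null geodesic are also joined by a geodesic belonging to a shearfree congruence of $M$. It satisfies the {\it local Copernican Principle} if it is covered by open sets that satisfy the global one.
\end{itemize}
\end{definition}

\begin{lem}\label{cp}
If $M$ satisfies the local or the global Copernican Principle, then all of its points are Copernican.
\end{lem}
\begin{proof}
It suffices to treat the global case. Then the image of $\cD_x$ under $\exp_x$ contains the local light cone of $x$, which is a hypersurface. If $\cD_x$ were in a proper algebraic subset of $\cN_x$, this image would have Hausdorff dimension at most $n-2$.
\end{proof}

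The {\it screen} of $k\in\cN$ is the Euclidean space $\cS_k=k^\perp/\bR k$, of dimension $n-2$. The operators $R_k$, $W_k:=W(\cdot,k)k$ and $W'_k:=(\n_kW)(\cdot,k)k$ annihilate $k$ and take values in $k^\perp$. So they induce symmetric operators on $\cS_k$, which we denote by the same symbols. Traces of their products are the same on $\cS_k$ and on $T_xM$. On $\cS_k$ we have
$$R_k=W_k+P(k,k)\Id\ ,\qquad \tr W_k=0\ .$$
We will constantly use the function
$$f(k):=\tr W_k^2\geq 0\ .$$
For a function or a field of operators on $\cN$, a prime denotes the (covariant) derivative along the geodesic flow.

\subsection{Lorentzian symmetric spaces}
By \cite{Wu, CW}, every simply connected Lorentzian symmetric space is a product
\begin{equation}\label{symm}
M_o=L\times\bR^m\times\Sigma_1\times\dots\times\Sigma_r\ ,
\end{equation}
where the $\Sigma_i$ are irreducible non-flat Riemannian symmetric spaces. The factor $L$ is the time line, a Lorentzian space of constant curvature $c\neq0$ and dimension $q\geq2$, or a Cahen--Wallach space
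$$\CW(K)=\big(\bR^2\times\bR^{q-2},\ 2\,du\,dv-\langle Ky,y\rangle\,du^2+|dy|^2\big)$$
with $K$ symmetric and invertible. At the origin, the curvature of $\CW(K)$ is
\begin{equation}\label{cwcurv}
R(X,Y,Y,X)=\langle K\xi,\xi\rangle\ ,\qquad \xi=du(X)\,dy(Y)-du(Y)\,dy(X)\ .
\end{equation}

Fix a point of $M_o$ and a Cartan subspace $\ga_i$ in the tangent space of each $\Sigma_i$. Let $\gv=\bR^m\oplus\ga_1\oplus\dots\oplus\ga_r$, with one more summand $\bR$ if $L=\CW(K)$. Write a null vector as $k=k_L+k_e+k_1+\dots+k_r$ according to \eqref{symm}. Up to the isotropy action we may assume that $k_i=H_i\in\ga_i$. We associate with $k$ the vector $w=(k_e,H_1,\dots,H_r)\in\gv$, with the further entry $t=du(k)$ if $L=\CW(K)$. The vectors $w$ so obtained fill a dense subset of $\gv$.

\begin{lem}\label{spectrum}
Assume that $M_o$ is not conformally flat. The eigenvalues of $R_k$ on $\cS_k$ are the values at $w$ of the following quadratic forms on $\gv$:
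\begin{itemize}[leftmargin=25pt]
\item[(a)] $\pm\alpha(H_i)^2$ for each positive restricted root $\alpha$ of each $\Sigma_i$, with the multiplicity $m_\alpha$ of the root, the sign being $+$ for compact and $-$ for non-compact type;
\item[(b)] $-c|w|^2$ with multiplicity $q-1$, if $L$ has constant curvature $c\neq 0$;
\item[(c)] $t^2\mu$ for each eigenvalue $\mu$ of $K$, with its multiplicity, if $L=\CW(K)$;
\item[(d)] $0$ with multiplicity $\dim\gv-1$.
\end{itemize}
Moreover, there is a constant $C$ such that $|\tr R_k|\leq Cf(k)^{1/2}$ for all null $k$.
\end{lem}
\begin{proof}
On the tangent space $R_k$ is the direct sum of the Jacobi operators of the factors. Its characteristic polynomial there is $\lambda^2$ times the one on $\cS_k$. Items (a)--(c) follow from the root space decomposition, from $g(k_L,k_L)=-|w|^2$ and from \eqref{cwcurv}, respectively. They account for $n-1-\dim\gv$ eigenvalues, which gives (d).

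If $\dim\gv\geq2$, then $0$ is an eigenvalue of $R_k$. Hence $-\tr R_k/(n-2)$ is an eigenvalue of $W_k$ and the inequality follows. If $\dim\gv=1$, the spectrum is $w^2$ times a fixed list of numbers. These are not all equal, because $W\neq0$ (see Lemma \ref{isotropic}(i) below), and the inequality follows again.
\end{proof}

\begin{definition}\label{generic}
A null vector $k$ of $M_o$ is {\it generic} if $f(k)\neq0$ and $R_k$ has the largest possible number of distinct non-zero eigenvalues.
\end{definition}

For a generic $k$, the distinct non-zero forms of Lemma \ref{spectrum} take distinct non-zero values at $w$.

\subsection{The Copernican models}
Let $D$ be an invertible skew-symmetric operator on $\bR^{2s}$, $s\geq1$. The corresponding {\it oscillator group} (see \cite{Me}) is the simply connected group with Lie algebra $\bR e_-+\bR^{2s}+\bR e_+$, where $e_+$ is central and
$$[e_-,y]=2Dy\ ,\qquad [y,y']=2\langle Dy,y'\rangle e_+\ .$$
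It carries the bi-invariant metric for which $e_\pm$ are null, orthogonal to the Euclidean space $\bR^{2s}$ and such that $g(e_+,e_-)=1$. Its curvature $R(X,Y,Y,X)=\frac14g([X,Y],[X,Y])$ is \eqref{cwcurv} with $K=-D^2$. Thus {\it the oscillator groups are the spaces $\CW(K)$ for which $K$ is positive definite and has only eigenvalues of even multiplicity}.

\begin{prop}\label{killing}
Every null vector of a Copernican model \eqref{model} extends to a nowhere vanishing null Killing field. Hence any $n$-manifold with a conformal immersion into an $n$-dimensional model satisfies the global Copernican Principle.
\end{prop}
\begin{proof}
The component of a null vector along $L$ is non-zero and causal. So it suffices to extend each non-zero component $\xi$, at a point $x$ of a factor, to a nowhere vanishing Killing field of constant squared length on that factor. On a Lie group with a bi-invariant metric, including the time line and $\bR^m$, take the left invariant field.

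The remaining factors are, up to scale and covering, the quadrics $\langle y,y\rangle=1$ in $\bR^{2s+2}$ and $\langle y,y\rangle=-1$ in $\bR^{2,2s}$. If $\xi$ is not null, take the field $y\mapsto|\xi|Jy$, where $J$ is an orthogonal complex structure with $|\xi|Jx=\xi$. If $\xi$ is a null vector of $\AdS_{2s+1}$, let $z$ be a unit space-like vector orthogonal to $x$ and $\xi$, and set $e=z-x$. Then $e,\xi$ span a totally null plane and $\langle e,x\rangle=1$. The Killing field $y\mapsto\langle e,y\rangle\xi-\langle\xi,y\rangle e$ is null and equals $\xi$ at $x$. It has no zero on the quadric, because $\{e,\xi\}^\perp$ is positive semidefinite.

Under a conformal immersion these fields pull back to null conformal Killing fields. These are shearfree, and every null geodesic is an integral curve of one of them.
\end{proof}

\section{Curvature identities along shearfree congruences}\label{sec3}

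\subsection{The Sachs equations}
On the open subset $\{f\neq0\}$ of $\cN$ we define the function $\theta$ and the operators $Q_k:\cS_k\to\cS_k$ by
\begin{equation}\label{thetaQ}
\theta:=-\frac{f'}{8f}\ ,\qquad Q_k:=R_k+(\theta'+\theta^2)\Id\ .
\end{equation}
They depend only on the metric. We consider the following conditions on a null vector $k$ with $f(k)\neq0$:
\begin{itemize}[leftmargin=35pt]
\item[(I)] $W'_k=-4\theta W_k$ on $\cS_k$;
\item[(II)] $(\tr Q)'=-4\theta\tr Q$ at $k$;
\item[(III)] every non-zero eigenvalue of $Q_k$ has even multiplicity.
\end{itemize}

For a standard shearfree field $\ps$, the operator $X\mapsto\n_X\ps$ induces on the screens an operator $\theta_\ps\Id+A$ with $A$ skew-symmetric. The function $\theta_\ps$ is the {\it expansion} and $A$ is the {\it twist}.

\begin{lem}\label{sachs}
Let $\ps$ be a standard shearfree field. Where $f(\ps)\neq0$, we have $\theta_\ps=\theta(\ps)$ and $Q_\ps=-A^2$, and {\rm (I)--(III)} hold. If $n=4$, then $f(\ps)\equiv0$.
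\end{lem}
\begin{proof}
Differentiating $\n_\ps\ps=0$ gives the Riccati equation $\n_\ps(\n\ps)+(\n\ps)^2+R_\ps=0$. On the screens, its skew-symmetric and symmetric parts are the Sachs equations (\cite{Sa, OPP})
$$\n_\ps A=-2\theta_\ps A\ ,\qquad R_\ps+\big(\ps(\theta_\ps)+\theta_\ps^2\big)\Id=-A^2\ .$$
So $W_\ps$ is the trace-free part of $-A^2$, which is zero if $n=4$. Since $\n_\ps(A^2)=-4\theta_\ps A^2$, we get $W'_\ps=-4\theta_\ps W_\ps$ and $f'(\ps)=-8\theta_\ps f(\ps)$. All claims follow.
\end{proof}

\subsection{From Copernican points to identities}
A {\it curvature polynomial} is a function on $\cN$ of the form $F(k)=T(k,\dots,k)$, where the tensor field $T$ is obtained from $g$, $R$ and the covariant derivatives of $R$ by algebraic operations. If $F$ is a curvature polynomial, so is $F'$.

\begin{lem}\label{density}
Assume that the Copernican points are dense in $M$, or that $M$ is connected, $g$ is real analytic and there is one Copernican point. Then a curvature polynomial $F$ which vanishes on all shearfree vectors vanishes identically.
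\end{lem}
\begin{proof}
The first case follows by continuity. In the second, choose analytic coordinates $y$ centred at the Copernican point $x$, and an analytic orthonormal frame field. The frame identifies the nearby null cones with $\cN_x$. Expand $F=\sum_jF_j(y,k)$, where $F_j$ is homogeneous of degree $j$ in $y$ and polynomial in $k$. Suppose that $j$ is the least index for which $F_j$ is not zero on $\bR^n\times\cN_x$. For any shearfree field $\ps$ near $x$,
$$0=F(y,\ps(y))=F_j(y,\ps(0))+O(|y|^{j+1})\ .$$
So $F_j(\cdot,k)=0$ for all $k\in\cD_x$, hence for all $k\in\cN_x$, a contradiction. Thus $F$ vanishes over a neighbourhood of $x$, and then everywhere by analyticity.
\end{proof}

\begin{prop}\label{identities}
Under either assumption of Lemma \ref{density}, conditions {\rm (I)--(III)} hold at every null vector with $f\neq0$. If $n=4$, then $f\equiv0$.
\end{prop}
\begin{proof}
Condition (I) is equivalent to $\tr(W_k'+4\theta W_k)^2=0$. Condition (III) says that the characteristic polynomial of $Q_k$ is $\lambda^\epsilon\chi(\lambda)^2$, with $\chi$ monic and $\epsilon\in\{0,1\}$ of the parity of $n$. The coefficients of $\chi$ are then fixed polynomials in the leading coefficients of the characteristic polynomial. So (III) is equivalent to finitely many polynomial equations in the traces $\tr Q_k^j$, each homogeneous in $k$.

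Hence (I)--(III) amount to the vanishing of finitely many quotients $F/f^N$ with $F$ a curvature polynomial. By Lemma \ref{sachs} each product $fF$ vanishes on all shearfree vectors, and so does $f$ if $n=4$. Now apply Lemma \ref{density}.
\end{proof}

\section{The symmetric metric in the conformal class}\label{sec4}

This section is devoted to the proof of the following theorem.

\begin{theo}\label{rigidity}
Let $(M,g)$ be connected, with $n\geq5$ and $W\not\equiv0$. Assume that {\rm (I)--(III)} hold at every null vector with $f\neq0$. Then:
\begin{itemize}[leftmargin=25pt]
\item[(1)] $W$ vanishes nowhere;
\item[(2)] $\theta(k)=\Upsilon(k)$ for a closed $1$-form $\Upsilon$ on $M$;
\item[(3)] for each local primitive $\varphi$ of $\Upsilon$, the metric $\wh g=e^{-2\varphi}g$ is locally symmetric and its null Jacobi operators are $\wh R_k=Q_k$.
\end{itemize}
\end{theo}

We first prove (2) and (3) on the open set $U=\{W\neq0\}$. We then show that $U=M$.

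\subsection{Weyl tensors and isotropic planes}
Let $\cQ\subset\mathbb P(T_x^\bC M)$ be the quadric of complex null lines. An {\it isotropic pair} is a pair $(k,Y)$ of linearly independent complex vectors spanning a totally null plane. For an algebraic Weyl tensor $W$ we set
$$\cZ(W)=\{\,[k]\in\cQ\ :\ W(Y,k,k,Y)=0\ \text{ for all } Y\in k^\perp\}\ .$$
The complex null vectors $k\neq 0$, together with any number of vectors in $k^\perp$, form a connected complex manifold in which the real points are a real form. So a polynomial identity in real null $k$ and real $Y,Z\in k^\perp$ remains true for complex ones. We use this without further comment.

\begin{lem}\label{isotropic}
Let $W\neq0$ be an algebraic Weyl tensor.
\begin{itemize}[leftmargin=25pt]
\item[(i)] If $n\geq4$, there is an isotropic pair with $W(Y,k,k,Y)\neq0$. In particular, $\{f\neq0\}$ is dense in $\cN_x$.
\item[(ii)] If $n\geq5$, then $\cZ(W)$ has codimension at least two in $\cQ$.
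\end{itemize}
\end{lem}
\begin{proof}
(i) The complex Weyl tensors form an irreducible $\mathrm O(n,\bC)$-module. Those that vanish on all isotropic pairs form a submodule. It is proper, since it does not contain $\omega\otimes\omega$ when $\omega=k^\flat\wedge Y^\flat$ for an isotropic pair. So it is zero.

(ii) In a smooth quadric of dimension at least three, every irreducible hypersurface is cut out by one homogeneous polynomial (Klein's theorem, \cite[Ch.\ II, Ex.\ 6.5]{Ha}). Hence it meets every projective line in $\cQ$. If $\cZ(W)$ contained a hypersurface, every totally null plane would have a basis $(k,Y)$ with $[k]\in\cZ(W)$. This contradicts (i), because a change of basis multiplies $W(Y,k,k,Y)$ by a non-zero number.
\end{proof}

\subsection{The expansion is a closed 1-form}

\begin{lem}\label{closed}
On $U$ there is a closed $1$-form $\Upsilon$ such that $\theta(k)=\Upsilon(k)$.
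\end{lem}
\begin{proof}
Fix $x\in U$. The function $\theta$ is rational and homogeneous of degree one on the complex null cone. By (I),
\begin{equation}\label{twisted}
(\n_kW)(Y,k,k,Y)=-4\theta(k)\,W(Y,k,k,Y)\qquad\text{for } Y\in k^\perp\ .
\end{equation}
If $[k_o]\notin\cZ(W)$, choose near $k_o$ a holomorphic $Y(k)\in k^\perp$ with $W(Y,k,k,Y)\neq0$. Then \eqref{twisted} shows that $\theta$ is holomorphic near $k_o$. So $\theta$ is a holomorphic section of $\mathcal O(1)$ on $\cQ\setminus\cZ(W)$. By Lemma \ref{isotropic}(ii) and Hartogs' theorem it extends to $\cQ$, and hence is the restriction of a linear form $\Upsilon_x$. This form is real. It depends smoothly on $x$, as one sees by evaluating it on a local frame of null vector fields with $f\neq0$.

Now let $E(Z;\cdot)=\n_ZW+4\Upsilon(Z)W$ and let $(k,Y)$ be an isotropic pair. By \eqref{twisted}, applied to $(k,Y)$ and to $(Y,k)$,
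$$E(k;Y,k,k,Y)=E(Y;Y,k,k,Y)=0\ .$$
Parallel transport preserves isotropic pairs, so the same holds for each covariant derivative of $E$. Put $\omega=W(Y,k,k,Y)$. We obtain
\begin{align*}
0&=(\n_kE)(Y;Y,k,k,Y)-(\n_YE)(k;Y,k,k,Y)\\
&=(R(k,Y)\cdot W)(Y,k,k,Y)+4\,d\Upsilon(k,Y)\,\omega+4\big(\Upsilon(Y)\n_kW-\Upsilon(k)\n_YW\big)(Y,k,k,Y)\ .
\end{align*}
The last term is $-16\big(\Upsilon(Y)\Upsilon(k)-\Upsilon(k)\Upsilon(Y)\big)\omega=0$.

The first term vanishes as well. Indeed, for any skew-symmetric operator $\Omega$,
$$(\Omega\cdot W)(Y,k,k,Y)=-2W(\Omega Y,k,k,Y)-2W(Y,\Omega k,k,Y)\ .$$
Decompose $R(k,Y)$ by \eqref{decomp}. The operator $Pk\wedge Y+k\wedge PY$ preserves the plane spanned by $k,Y$ and has trace $P(Y,k)-P(k,Y)=0$ on it, so it contributes nothing. For $\Omega=W(k,Y)$ we have $W(X,Z,k,Y)=g(\Omega X,Z)$, and the contribution is $-2g(\Omega^2Y,k)-2g(\Omega Y,\Omega k)=0$.

Thus $d\Upsilon(k,Y)\,W(Y,k,k,Y)=0$ for all isotropic pairs. For $n\geq5$ these form a single orbit of $\mathrm{SO}(n,\bC)$, hence an irreducible variety. By Lemma \ref{isotropic}(i), $d\Upsilon$ vanishes on all isotropic pairs. The bivectors $k\wedge Y$ span the irreducible module $\Lambda^2\bC^n$, so $d\Upsilon=0$.
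\end{proof}

Let $d\varphi=\Upsilon$ on an open subset of $U$ and $\wh g=e^{-2\varphi}g$. We recall (\cite[Th.\ 1.159]{Be}) that the Weyl tensor of type $(1,3)$ is unchanged and that
\begin{equation}\label{conf}
\wh\n_XY=\n_XY-\Upsilon(X)Y-\Upsilon(Y)X+g(X,Y)\Upsilon^\sharp\ ,\qquad \wh P=P+\n\Upsilon+\Upsilon\otimes\Upsilon-\tfrac12g(\Upsilon^\sharp,\Upsilon^\sharp)g\ .
\end{equation}
Therefore $\wh R_k=W_k+(P(k,k)+\theta'+\theta^2)\Id=Q_k$.

If $k$ is the velocity of an affinely parametrised null geodesic of $g$, then $\wh k=e^{2\varphi}k$ is the velocity of one of $\wh g$, and $\wh R_{\wh k}=e^{4\varphi}Q_k$. The trace-free part of $Q_k$ is $W_k$, so (I) and (II) say that $(e^{4\varphi}Q_k)'=0$. By \eqref{conf}, $\n$ and $\wh\n$ induce the same derivative on endomorphisms of the screens along a null geodesic. So the operators $\wh R_{\wh k}$ are parallel along the null geodesics of $\wh g$. This holds first where $f\neq0$, and then everywhere by density.

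\subsection{Local symmetry}
Claim (3) on $U$ now follows by applying the next proposition to $\wh g$.

\begin{prop}\label{locsym}
Let $g$ be a Lorentzian metric in dimension $n\geq5$ with nowhere vanishing Weyl tensor. Assume that
\begin{equation}\label{parallel}
(\n_kR)(Y,k,k,Y)=0\qquad\text{for all null $k$ and all $Y\in k^\perp$}\ ,
\end{equation}
and that the non-zero eigenvalues of $R_k$ have even multiplicity whenever $f(k)\neq 0$. Then $\n R=0$.
\end{prop}
\begin{proof}
{\it Step 1.} Fix a null vector $k$, choose a null vector $l$ with $g(k,l)=1$ and identify $\cS_k$ with $\{k,l\}^\perp$. For $X,Y,Z\in\cS_k$ put
$$a(Z;X,Y)=(\n_ZR)(X,k,k,Y)\ ,\qquad \nu(Y)=(\n_kR)(l,k,k,Y)\ .$$
The variation $(\delta k,\delta Y)=(Z,-g(Z,Y)l)$ is tangent to the constraints $g(k,k)=g(k,Y)=0$. Differentiating \eqref{parallel} along it gives
$$a(Z;Y,Y)+2(\n_kR)(Y,Z,k,Y)=2g(Z,Y)\nu(Y)\ .$$
By the second Bianchi identity, $(\n_kR)(Y,Z,k,Y)=a(Z;Y,Y)-a(Y;Z,Y)$. Hence
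\begin{equation}\label{a1}
3a(Z;Y,Y)-2a(Y;Z,Y)=2g(Z,Y)\nu(Y)\ .
\end{equation}
For $Z=Y$ this reads $a(Y;Y,Y)=2|Y|^2\nu(Y)$, which polarises to
\begin{equation}\label{a2}
a(Z;Y,Y)+2a(Y;Z,Y)=2|Y|^2\nu(Z)+4g(Z,Y)\nu(Y)\ .
\end{equation}
Adding \eqref{a1} and \eqref{a2} we get
\begin{equation}\label{a3}
a(Z;Y,Y)=\tfrac12|Y|^2\nu(Z)+\tfrac32g(Z,Y)\nu(Y)\ .
\end{equation}

\smallskip
{\it Step 2: $\n W=0$.} On a dense open subset of $\cN$ we have $f\neq0$, and the eigenvalues of $R_k$ are smooth with locally constant multiplicities. Let $k$ be in this set, and let $V\subset\cS_k$ be the eigenspace of an eigenvalue $\mu$. Transport $k$ and its screen in parallel along a curve with initial velocity $Z\in\cS_k$. The derivative of $R_k$ along this curve is the form $a(Z;\cdot,\cdot)$. Since the multiplicity is constant,
$$a(Z;Y,Y)=\dot\mu\,|Y|^2\qquad\text{for all } Y\in V\ .$$

Suppose that $\dim V\geq2$ and take $0\neq Z\in V$. By \eqref{a3}, the quadratic form $Y\mapsto g(Z,Y)\nu(Y)$ on $V$ is a multiple of $|Y|^2$. It vanishes on the non-zero space $V\cap Z^\perp$, so it is zero and $\nu(Z)=0$. Suppose instead that $\dim V=1$. By hypothesis $\mu$ vanishes identically near $k$, so $2|Y|^2\nu(Y)=a(Y;Y,Y)=0$ for $Y\in V$.

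Thus $\nu$ vanishes on each eigenspace, and $a=0$ by \eqref{a3}. Using \eqref{parallel} and continuity, we conclude that $(\n_ZR)(Y,k,k,Y)=0$ for all null $k$ and all $Y,Z\in k^\perp$. Taking the trace-free part in $Y$, the same holds for $\n_ZW$. So, for any $Z\neq0$, the set $\cZ(\n_ZW)$ contains the hyperplane section $\{g(k,Z)=0\}$ of $\cQ$. By Lemma \ref{isotropic}(ii), $\n_ZW=0$.

\smallskip
{\it Step 3: $\n P=0$.} Since $\n W=0$, the contracted Bianchi identity shows that $\n P$ is totally symmetric. The trace of \eqref{parallel} says that the associated cubic form vanishes on the null cone. Hence there is a $1$-form $v$ such that
$$(\n_ZP)(X,Y)=g(X,Y)v(Z)+g(Z,X)v(Y)+g(Z,Y)v(X)\ .$$
For $k$ null and $Y\in k^\perp$, this and \eqref{decomp} give $(\n_kR)(k,Y)=3v(k)\,k\wedge Y$.

On the other hand, $\n W=0$ implies $R(X,Y)\cdot W=0$, and then $(\n_ZR)(X,Y)\cdot W=0$. If $v\neq0$ at some point, then at that point $W$ is annihilated by all null rotations $k\wedge Y$. These span $\mathfrak{so}(1,n-1)$, and there is no non-zero invariant Weyl tensor. So $v=0$ and $\n R=0$.
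\end{proof}

\subsection{The Weyl tensor has no zeros}
To finish the proof of Theorem \ref{rigidity} we show that a connected component $U_o$ of $U$ is closed in $M$. The local metrics $\wh g$ on $U_o$ differ on overlaps by locally constant factors. So, up to homothety, they are all modelled on one symmetric space. Since $\wh R_k=Q_k$ and $\wh W_k=W_k$, Lemma \ref{spectrum} gives a constant $C$ with
\begin{equation}\label{bound}
|\tr Q_k|\leq Cf(k)^{1/2}\qquad\text{over }U_o\ .
\end{equation}

Let $x$ be in the closure of $U_o$ and fix an auxiliary Riemannian metric. There are a connected neighbourhood $V$ of $x$ and a $\delta>0$ with the following property: every null geodesic $\gamma$ with $\gamma(0)\in V$ and $\dot\gamma(0)$ of unit auxiliary length is defined on $[-\delta,\delta]$, and its velocity stays in a fixed compact set.

Take such a $\gamma$ with $\gamma(0)\in U_o$ and $f(\dot\gamma(0))\neq0$. Let $I\subset[-\delta,\delta]$ be the maximal interval around $0$ on which $\gamma$ stays in $U_o$, and put $r(s)=\exp\int_0^s\Upsilon(\dot\gamma)$. By \eqref{thetaQ}, on $I$ we have
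$$f(\dot\gamma)=f(\dot\gamma(0))\,r^{-8}\ ,\qquad \frac{\ddot r}{r}=\theta'+\theta^2=\frac{\tr Q_{\dot\gamma}}{n-2}-P(\dot\gamma,\dot\gamma)\ .$$
By \eqref{bound}, $|\ddot r|\leq b^2r$ for a constant $b>0$ that does not depend on $\gamma$. So $r$ is bounded on $I$ and $f(\dot\gamma)$ is bounded away from zero. It follows that $W\neq0$ at the ends of $I$, and hence that $I=[-\delta,\delta]$. Comparison with the equation $\ddot r=b^2r$ now gives
$$0<r(s)\leq\cosh(bs)+\dot r(0)\,\frac{\sinh(bs)}{b}\qquad\text{for } |s|\leq\delta\ .$$
Taking $s=\pm\delta$ we find $|\Upsilon(\dot\gamma(0))|=|\dot r(0)|\leq b\coth(b\delta)$.

The vectors with $f\neq0$ are dense in each null cone over $U_o$, so $\Upsilon$ is bounded on $U_o\cap V$ (after shrinking $V$). From $\wh\n W=0$ and \eqref{conf} we obtain $|\n W|\leq C'|W|$ on $U_o\cap V$, in the auxiliary norm. By Gronwall's inequality, along a smooth path in $V$ that starts in $U_o$, the norm $|W|$ stays bounded away from zero as long as the path is in $U_o$. So the path cannot leave $U_o$, and $x\in U_o$. Hence $U_o=M$ and Theorem \ref{rigidity} is proved. \qed

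\section{Shearfree congruences on symmetric spaces}\label{sec5}

\subsection{Null Jacobi fields}
The identities (I)--(III) concern one light ray at a time, and they do not suffice for the classification (see Remark \ref{notenough}). The missing information comes from the geodesics that are orthogonal to the congruence.

\begin{lem}\label{jacobi}
Let $\ps$ be a standard shearfree field with identically zero expansion on an open subset of a Lorentzian symmetric space, and let $k=\ps(x)$. There is a linear map $B:k^\perp\to k^\perp$, inducing the twist $A$ on $\cS_k$, such that for all $X\in k^\perp$ and $j\geq0$
\begin{equation}\label{star}
g(R_X^jBX,BX)=g(R_X^{j+1}k,k)\ ,\qquad g(R_X^jk,BX)=0\ .
\end{equation}
\end{lem}
\begin{proof}
The tensor $S=\frac12\cL_\ps g$ vanishes on $\ps^\perp\times\ps^\perp$. So $S=\ps^\flat\otimes\eta+\eta\otimes\ps^\flat$ for a $1$-form $\eta$. Set
$$BX=\n_X\ps-2\eta(X)k\ .$$
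Let $\gamma$ be the geodesic with initial velocity $X\in k^\perp$. We write $X$ also for $\dot\gamma$, and put $J=\ps\circ\gamma$ and $e=\eta(X)$. The function $g(J,X)$ has derivative $S(X,X)=2e\,g(J,X)$, so it vanishes identically. Hence, for any vector $Z$ along $\gamma$,
\begin{align*}
(\n_XS)(X,Z)&=\dot e\,g(J,Z)+e\,g(\dot J,Z)\ ,\\
(\n_ZS)(X,X)&=2e\,g(\n_Z\ps,X)=2e\big(2e\,g(J,Z)-g(\dot J,Z)\big)\ .
\end{align*}
The usual formula for the Lie derivative of the Levi-Civita connection reads
$$g(\ddot J+R_XJ,Z)=2(\n_XS)(X,Z)-(\n_ZS)(X,X)\ .$$
Therefore $\ddot J+R_XJ=4e\dot J+(2\dot e-4e^2)J$. This says that $J_o=\exp(-2\int_0^se)\,J$ is a Jacobi field. It is {\it null}, and its initial data are $J_o(0)=k$, $\dot J_o(0)=BX$.

In a parallel frame $R_X$ is constant. So $J_o=\mathsf Ck+\mathsf SBX$, where $\mathsf C=\cos(s\sqrt{R_X})$ and $\mathsf S=\sin(s\sqrt{R_X})/\sqrt{R_X}$ are power series in the self-adjoint operator $R_X$. Since $\mathsf C^2=\Id-R_X\mathsf S^2$,
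$$0=g(J_o,J_o)=\big[\,g(\mathsf S^2BX,BX)-g(R_X\mathsf S^2k,k)\,\big]+2g(\mathsf{CS}k,BX)\ .$$
The series $\mathsf S^2$ and $\mathsf{CS}$ consist of the terms $s^{2j+2}R_X^j$ and $s^{2j+1}R_X^j$, $j\geq0$, respectively, all with non-zero coefficients. Comparing the powers of $s$ gives \eqref{star}.
\end{proof}

\subsection{Symmetric spaces with a generic shearfree vector}

\begin{theo}\label{symmetric}
Let $M_o$ be a simply connected Lorentzian symmetric space that is not conformally flat. If one generic null vector $k$ of $M_o$ is shearfree, then $M_o$ is a Copernican model.
\end{theo}
\begin{proof}
Let $\ps$ be a standard shearfree field with value $k$. On a symmetric space $f'=0$, so $\theta=0$ and $Q=R$. By Lemma \ref{sachs}, $\ps$ has zero expansion near the base point of $k$, and
$$R_k=-A^2\ .$$
In particular Lemma \ref{jacobi} applies. We use the notation of \eqref{symm} and Lemma \ref{spectrum}.

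\smallskip
{\it Step 1: signs.} The operator $R_k$ is non-negative, and no non-zero form of Lemma \ref{spectrum} vanishes at $w$. So each $\Sigma_i$ is of compact type. If $L$ has constant curvature $c\neq0$, then $c<0$ and $k_L$ is time-like. If $L=\CW(K)$, then $K$ is positive definite.

\smallskip
{\it Step 2: if $L=\AdS_q$, then $q$ is odd.} Let $V$ be the orthogonal complement of $k_L$ in the tangent space of $L$. It is Euclidean of dimension $q-1$. For a unit vector $X\in V$ we have $R_X=c\,\pi$, where $\pi$ is the orthogonal projection onto the vectors tangent to $L$ and orthogonal to $X$. With $Z=BX$, the cases $j=0,1$ of \eqref{star} give
$$g(Z,Z)=c\,g(k_L,k_L)=g(\pi Z,\pi Z)\ ,\qquad g(k_L,Z)=0\ .$$
The kernel of $\pi$ is space-like, so $Z=\pi Z\in V$. Moreover $g(Z,Z)>0$. Thus $B$ restricts to an invertible skew-symmetric operator on $V$, and $q-1$ is even.

\smallskip
{\it Step 3: multiplicities.} The non-zero eigenvalues of $-A^2$ have even multiplicity. The forms in (a) and (c) of Lemma \ref{spectrum} are pairwise distinct. The form in (b) may coincide with one of them, but it has even multiplicity by Step 2. Hence all $m_\alpha$ and all multiplicities of $K$ are even. So $L$ is one of the Lorentzian factors allowed in \eqref{model}.

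By the classification of symmetric spaces (\cite[Ch.\ X, Table VI]{He}, \cite{Lo}), the simply connected irreducible ones of compact type whose restricted roots all have even multiplicity are the odd dimensional spheres, the compact simple Lie groups and
$$\mathrm{SU}(2s)/\mathrm{Sp}(s)\quad(s\geq3)\ ,\qquad \mathrm E_6/\mathrm F_4\ .$$
The last two have restricted root system $A_{s-1}$ with multiplicity $4$ and $A_2$ with multiplicity $8$, respectively. It remains to exclude them.

\smallskip
{\it Step 4: a factor $\Sigma_i$ with root system $A_\ell$, $\ell\geq2$, has multiplicity $2$.} Let $\mathfrak g=\mathfrak h+\gp$ be the Cartan decomposition of the non-compact dual of $\Sigma_i$, with involution $\sigma$ and Killing form $\kappa$. Let $\Omega(X,Y,Z)=\kappa([X,Y],Z)$, an alternating form. We identify $\gp$ with the tangent space of $\Sigma_i$. Then $R(X,Y,Z,T)$ is a fixed non-zero multiple of $\Omega([X,Y],Z,T)$.

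Choose restricted roots $\alpha_1,\alpha_2,\alpha_3$ with $\alpha_1+\alpha_2+\alpha_3=0$. Put $H=H_i$, $h_a=\alpha_a(H)$ and
$$\gp_a=\{\,x^+-\sigma x^+\ :\ x^+\in\mathfrak g_{\alpha_a}\}\ ,\qquad a=1,2,3\ .$$
Since $k$ is generic and $\ell\geq2$, the numbers $h_a^2$ are distinct and non-zero, and $\gp_a$ projects onto the whole eigenspace of $R_k$ with eigenvalue $h_a^2$. The operator $A$ preserves this eigenspace. So it acts on it as $h_aI_a$, for a complex structure $I_a$ on $\gp_a$.

For $(x,y,z)\in\gp_1\times\gp_2\times\gp_3$ set $\tau(x,y,z)=\Omega(x^+,y^+,z^+)$. The form $\Omega$ is $\sigma$-invariant and vanishes on three root spaces unless the roots add up to zero. Since $[H,x]=h_1(x^++\sigma x^+)$, and similarly for $y$ and $z$, we get
\begin{equation}\label{omega}
\Omega([H,x],y,z)=2h_1\tau\ ,\qquad\Omega(x,[H,y],z)=2h_2\tau\ ,\qquad\Omega(x,y,[H,z])=2h_3\tau\ ,
\end{equation}
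where $\tau=\tau(x,y,z)$. Let $X=x+y+z$. Then $BX=\widetilde X+\beta(X)k$, where $\beta$ is linear and $\widetilde X=h_1I_1x+h_2I_2y+h_3I_3z$. The second identity in \eqref{star} with $j=1$ becomes
$$R(H,X,X,\widetilde X)+\beta(X)\big(h_1^2|x|^2+h_2^2|y|^2+h_3^2|z|^2\big)=0\ .$$
We extract the part that is linear in each of $x,y,z$. The second summand does not contribute, and by \eqref{omega} the first gives
\begin{equation}\label{derivation}
c_1\tau(I_1x,y,z)+c_2\tau(x,I_2y,z)+c_3\tau(x,y,I_3z)=0\ ,
\end{equation}
$$c_1=h_1(h_2-h_3)\ ,\qquad c_2=h_2(h_3-h_1)\ ,\qquad c_3=h_3(h_1-h_2)\ .$$

The $c_a$ are non-zero and their sum is zero. So $\pm c_1\pm c_2\pm c_3=0$ only when the three signs agree. The $I_a$ act on the trilinear forms as commuting operators with eigenvalues $\pm\mathrm i$. Decomposing $\tau$ into joint eigenvectors, we deduce from \eqref{derivation} that
$$\tau(I_1x,y,z)=\tau(x,I_2y,z)=\tau(x,y,I_3z)\ .$$
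Therefore $\tau$ is the real part of a complex trilinear form $\tau_\bC$ on the complex vector spaces $(\gp_a,I_a)$. These have a common complex dimension $d$.

Finally, let $x\neq0$ and $y\neq0$. Since $\alpha_2-\alpha_1$ is not a root, $[\sigma x^+,y^+]=0$. Hence
$$[\sigma x^+,[x^+,y^+]]=[[\sigma x^+,x^+],y^+]=-\kappa(x^+,\sigma x^+)\langle\alpha_1,\alpha_2\rangle\,y^+\neq0\ .$$
So $[x^+,y^+]$ is a non-zero element of $\mathfrak g_{-\alpha_3}$, and $\tau(x,y,\cdot)\neq0$. It follows that $x\mapsto\det\tau_\bC(x,\cdot,\cdot)$ is a homogeneous polynomial of degree $d$ on $\bC^d$ with no zero other than the origin. This forces $d=1$, that is, multiplicity $2$.
\end{proof}

\section{The classification of Copernican space-times}\label{sec6}

\subsection{The local principle}

\begin{theo}\label{main}
For a connected Lorentzian manifold $(M,g)$ of dimension $n\geq4$ the following are equivalent:
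\begin{itemize}[leftmargin=25pt]
\item[(1)] $M$ satisfies the local Copernican Principle;
\item[(2)] every null vector is shearfree;
\item[(3)] the Copernican points are dense in $M$;
\item[(4)] every null vector extends to a locally defined null conformal Killing field;
\item[(5)] $g$ is conformally flat, or there is a Copernican model \eqref{model} to which $(M,g)$ is everywhere locally conformal.
\end{itemize}
If $g$ is real analytic, they are also equivalent to:
\begin{itemize}[leftmargin=25pt]
\item[(6)] there is at least one Copernican point.
\end{itemize}
\end{theo}
\begin{proof}
Minkowski space is a model. So (5) implies (1) and (4) by Proposition \ref{killing}. The implications (4) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (6) are clear, and (1) $\Rightarrow$ (3) is Lemma \ref{cp}.

Assume now (3), or (6) with $g$ real analytic. If $W\equiv0$, then $g$ is conformally flat. By Proposition \ref{identities} and Lemma \ref{isotropic}(i), this is always the case for $n=4$. So let $n\geq5$ and $W\not\equiv0$. By Proposition \ref{identities} and Theorem \ref{rigidity}, $M$ is everywhere locally conformal to one simply connected symmetric space $M_o$, which is not conformally flat, and $Q_k$ is the null Jacobi operator of the local symmetric metrics.

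Let $d\geq1$ be the largest number of distinct non-zero eigenvalues of $Q_k$ on $\{f\neq0\}$. For $N$ large, the function
$$F(k)=f(k)^N\det\big(\tr Q_k^{\,i+j}\big)_{1\leq i,j\leq d}$$
is a curvature polynomial that vanishes where $f$ does. The matrix is the Gram matrix of $Q_k,\dots,Q_k^d$. So $F(k)\neq0$ exactly when $f(k)\neq0$ and $Q_k$ has $d$ distinct non-zero eigenvalues, that is, when $k$ corresponds to a generic vector of $M_o$. Since $F\not\equiv0$, Lemma \ref{density} provides a shearfree vector with $F\neq0$. By Theorem \ref{symmetric}, $M_o$ is a Copernican model.
\end{proof}

\begin{cor}
Let $(M,g)$ be connected and real analytic, of dimension $n\geq4$. Unless it is conformally flat or locally conformal to a Copernican model, at every point the shearfree directions lie in a proper algebraic subset of the celestial sphere. In particular, they form a set of measure zero.
\end{cor}

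Analyticity cannot be dropped from (6): a smooth metric may be flat near one point and arbitrary elsewhere.

\subsection{The global principle}

\begin{theo}\label{global}
Let $(M,g)$ be a connected Lorentzian manifold of dimension $n\geq4$.
\begin{itemize}[leftmargin=25pt]
\item[(1)] If $M$ satisfies the global Copernican Principle, then it is conformally flat or locally conformal to a Copernican model.
\item[(2)] Assume that $M$ is simply connected and, if $n$ is odd, that it is not conformally flat. Then the global principle is equivalent to the local one. Both hold if and only if $M$ admits a conformal immersion into an $n$-dimensional Copernican model.
\end{itemize}
\end{theo}
\begin{proof}
Claim (1) follows from Lemma \ref{cp} and Theorem \ref{main}. For (2), by Proposition \ref{killing} it suffices to construct the immersion from the local principle.

If $W\not\equiv0$, the closed form $\Upsilon$ of Theorem \ref{rigidity} has a global primitive $\varphi$. Then $e^{-2\varphi}g$ is a locally symmetric metric on a simply connected manifold. So it has an isometric developing map into the corresponding symmetric space, which is a model by the proof of Theorem \ref{main}. If $W\equiv0$, there is a conformal developing map into the Einstein universe $\bR\times S^{n-1}$. This is a model because $n$ is even.
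\end{proof}

The exception in (2) is needed. The space $\bR\times S^{2s}$ is conformally flat and simply connected, but it has no global null congruence at all, since $S^{2s}$ carries no nowhere vanishing vector field.

\subsection{Examples}

\begin{example}
Listing the products \eqref{model} of dimension five shows that, besides the conformally flat one, there are exactly three local conformal geometries that obey the principle:
$$\bR^{1,1}\times S^3\ ,\qquad \AdS_3\times\bR^2\ ,\qquad \CW(\Id_{\bR^2})\times\bR\ .$$
They are distinct. Indeed, $\Upsilon$ vanishes for a symmetric metric and changes by $-d\varphi$ under $g\mapsto e^{-2\varphi}g$, so two symmetric metrics with $W\neq0$ in one conformal class are homothetic. In dimensions five and six, each model with $W\neq0$ is a Lie group with a bi-invariant metric. This stops being true in dimension seven, with $\bR^{1,1}\times S^5$ and $\AdS_5\times\bR^2$.
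\end{example}

\begin{example}
In dimension four, a vacuum space-time obeying the principle is flat. This fails for every $n\geq5$. The metric
$$g=\frac{1}{\cos^2(au)}\Big(2\,du\,dv-(y_1^2+y_2^2)\,du^2+\sum_{i=1}^{n-2}dy_i^2\Big)\ ,\qquad a^2=\frac{2}{n-2}\ ,\quad |au|<\frac\pi2\ ,$$
is conformal to an open subset of the model $\CW(\Id_{\bR^2})\times\bR^{n-4}$, so it satisfies the global principle. The model has $P=a^2du^2$ and $W\neq0$. By the transformation rule for $P$, the metric $g$ is Ricci flat. It is not flat.
\end{example}

\begin{rem}\label{notenough}
The spaces $\bR\times\mathrm{SU}(6)/\mathrm{Sp}(3)$ and $\bR\times\mathrm E_6/\mathrm F_4$ satisfy (I)--(III) with $Q_k\geq0$. So does $\AdS_4\times\bC P^3$, when the first factor has curvature $-4$ and the second has holomorphic sectional curvature $4$. In these spaces the Sachs equations have a shearfree solution along every light ray. Nevertheless, by Theorem \ref{symmetric}, no generic light ray belongs to a shearfree congruence.
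\end{rem}

\end{document}
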